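\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\kdual}{D}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lamod}{\La\text{-}\mathrm{mod}}
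\newcommand{\Gamod}{\Ga\text{-}\mathrm{mod}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\tF}{\widetilde{\mathbf{F}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Db}{\mathsf{D}^b}

\begin{document}

\title[The relative cotilting correspondence]{On the relative cotilting correspondence\\ for arbitrary exact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative cotilting correspondence of Ma and Sauter is an involution on relative cotilting modules with a relative dualizing summand, for exact structures of finite type. We show that an ordinary dualizing summand suffices, and that this hypothesis cannot be weakened. We then extend the correspondence to all exact structures on module categories of finite-dimensional algebras, with resolving subcategories in place of cotilting modules. The exact structure over the endomorphism ring is unique, and it exists if and only if an approximation condition holds. Every exact duality between resolving subcategories arises in this way, and so does every duality of relative derived categories which, together with its inverse, sends enough modules to modules. The resolution dimension changes by at most two, and we determine all pairs of dimensions that occur.
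\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be a finite-dimensional algebra over a field $K$, let $M$ be a finite-dimensional left $\La$-module and put $\Ga=\End_\La(M)$, so that $M$ is also a left $\Ga$-module. We abbreviate $\Hom(X,Y)$ to $(X,Y)$. A module $X$ lies in $\cogen^1(M)$ if there is an exact sequence $0\to X\to M_0\to M_1$ with $M_i\in\add(M)$ for which $(M_1,M)\to(M_0,M)\to(X,M)\to0$ is exact. Equivalently, the evaluation map $X\to((X,M),M)$ is bijective \cite[Lemma 2.2]{MS}. One calls $M$ \emph{faithfully balanced} if $\La\in\cogen^1(M)$, and a \emph{dualizing summand} of $L$ if $M\in\add(L)$ and $L\in\cogen^1(M)$.

A generator $G$ defines an exact structure $\F=\F_G$ on $\Lamod$, consisting of the short exact sequences on which $(G,-)$ is exact. These are the structures of \emph{finite type}. Auslander and Solberg \cite{AS2,AS3} matched $\F$-cotilting modules with ordinary cotilting modules having a dualizing summand. Ma and Sauter made this correspondence symmetric by means of the \emph{$4$-tuple assignment}
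\[
[\La,M,L,G]\longmapsto[\Ga,\ {}_\Ga M,\ \tL=(G,M),\ \tG=(L,M)].
\]
The brackets indicate that tuples are taken up to Morita equivalence and modules up to additive closure. Call a dualizing summand $M$ of $L$ \emph{$\F$-dualizing} if the sequence $0\to L\to M_0\to M_1$ above can be chosen so that $L\to M_0$ and $M_0/L\to M_1$ are $\F$-monomorphisms.

\begin{thm}[{\cite[Theorem 8.9, Proposition 8.12]{MS}}]\label{MS}
The $4$-tuple assignment is an involution on the tuples in which $G$ is a generator, $L$ is $\F_G$-cotilting and $M$ is an $\F_G$-dualizing summand of $L$. For these tuples $\Db_{\F_G}(\Lamod)$ and $\Db_{\F_{\tG}}(\Gamod)$ are triangle dual.
\end{thm}

This result has two restrictions: the summand must be $\F$-dualizing, and both exact structures must be of finite type. The first already excludes the standard duality $\kdual=(-,\kdual\La)$ whenever $\F\neq\Ext^1_\La$. We remove both restrictions and prove converses. The table gives an overview.

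\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
\hline
\textbf{In \cite{MS}} & \textbf{Here} & \\
\hline
$\F$-dualizing summand & dualizing summand & Theorem \ref{cotilt}\\
structures of finite type & all exact structures & Theorem \ref{main}\\
construction of dualities & construction and converse & Theorems \ref{morita}, \ref{derived}\\
bounds on the dimension & exact range & Proposition \ref{range}\\
\hline
\end{tabular}
\end{center}

\medskip
\paragraph{\textbf{Structures of finite type.}}

\begin{thm}[= Theorems \ref{cotilt} (1) and \ref{cotiltconv}]\label{introA}
The $4$-tuple assignment is an involution on the tuples in which $G$ is a generator, $L$ is $\F_G$-cotilting and $M$ is a dualizing summand of $L$. Each such tuple induces a triangle duality
\[
\Phi\colon\Db_{\F_G}(\Lamod)\longrightarrow\Db_{\F_{\tG}}(\Gamod).
\]
Conversely, a triangle duality between two such categories for which $\Phi G$ and $\Phi^{-1}\tG$ are modules agrees on ${}^\perp L$ with the one induced by such a tuple.
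\end{thm}

The condition on $M$ is the weakest possible, see Remark \ref{optimal}. The dual assignment of \cite{MS} is improved in the same way.

\medskip
\paragraph{\textbf{Arbitrary exact structures.}}
A general exact structure $\F$ has neither enough projectives nor enough injectives, so $G$ and $L$ are no longer available. We keep $\F$ in place of $G$, and an $\F$-resolving subcategory $\X$ in place of ${}^\perp L$. We call $\X$ \emph{locally covariantly finite} if left $\X$-approximations exist up to composition with inflations of $\X$ (Definition \ref{local}). This holds if $\X$ is covariantly finite or has an injective cogenerator.

\begin{thm}[= Theorems \ref{main} and \ref{morita}]\label{introB}
Let $\F$ be any exact structure on $\Lamod$ and let $\X$ be $\F$-resolving. Suppose that $M\in\X\subseteq\cogen^1(M)$ and $\Ext^1_\F(\X,M)=0$, and put $\tX=(\X,M)$. There is an exact structure $\tF$ on $\Gamod$ for which $\tX$ is resolving and $(-,M)\colon\X\to\tX$ is a duality of exact categories if and only if $\X$ is locally covariantly finite. The structure $\tF$ is unique, and
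\[
[\La,M,\X,\F]\longmapsto[\Ga,{}_\Ga M,\tX,\tF]
\]
is an involution on the tuples satisfying these conditions. Every duality of exact categories between two resolving subcategories is of this form.
\end{thm}

The role of $\id_\F L$ is taken by the resolution dimension $\rdim_\F\X$, the least $n$ such that all modules have $\X$-resolutions of length at most $n$.

\begin{thm}[= Theorems \ref{dim}, \ref{derived} and Proposition \ref{range}]\label{introC}
For a tuple as in Theorem \ref{introB}, $n=\rdim_\F\X$ is finite if and only if $\widetilde n=\rdim_{\tF}\tX$ is finite. In this case $(-,M)$ induces a triangle duality between $\Db_\F(\Lamod)$ and $\Db_{\tF}(\Gamod)$. A pair of non-negative integers occurs as $(n,\widetilde n)$ if and only if
\[
|n-\widetilde n|\leq2\quad\text{and}\quad\{n,\widetilde n\}\neq\{0,1\}.
\]
\end{thm}

Theorem \ref{derived} also contains the converse for derived categories. Two natural strengthenings are false. Local covariant finiteness is not automatic, even for the usual exact structure on an algebra of finite global dimension (Example \ref{fail}). And it can happen that all $\La$-modules have finite $\X$-resolutions, of unbounded length, while some $\Ga$-module has no finite $\tX$-resolution (Example \ref{unbounded}).

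\begin{exa}
(1) Let $\La$ be representation-finite and let $G=L$ be an additive generator of $\Lamod$, so that $\F$ is the split structure. Theorem \ref{MS} allows only $\add(M)=\add(L)$, which gives the Auslander algebra. Theorem \ref{introA} allows every cogenerator $M$. So $\mathsf K^b(\Lamod)$ is dual to a relative derived category of each of the algebras $\End_\La(M)$.

(2) Finite type is not preserved by the correspondence. For the Kronecker algebra over an algebraically closed field, Example \ref{kronecker} gives $2^{|K|}$ exact structures with neither enough projectives nor enough injectives, all derived dual to a single structure of finite type.
\end{exa}

\medskip
\paragraph{\textbf{Earlier work.}}
For the usual exact structures on both sides, Chen and Hu \cite{CH} showed that exact dualities between resolving subcategories come from Wakamatsu tilting bimodules. They build on work of Miyashita, Green--Reiten--Solberg and Huisgen-Zimmermann; see also \cite{En}. Like theirs, our Theorem \ref{morita} begins with Morita's representability argument. The bound $|n-\widetilde n|\leq 2$ is due to Auslander and Solberg \cite[Theorem 3.13]{AS2} for $M=L$, and follows from \cite[Theorem 8.9, Corollary 8.10]{MS} in the setting of Theorem \ref{MS}. Sauter extended the $\cogen^1$-duality to functor categories \cite{Sa1} and studied tilting subcategories of exact categories \cite{Sa2}, where the target is a functor category over the tilting subcategory.

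The idea of lifting a map after composing with a deflation is taken from the Gabriel--Quillen embedding and from Rump's Ext-kernels \cite{Ru}. Lawson, Letz and Sauter \cite{LLS} use it to construct a universal exact category in which a given one is resolving. Our Proposition \ref{extend} is an elementary relative of their construction, in which the ambient additive category is prescribed. Exact structures on module categories are classified in \cite{Sch,Sa3}, and derived equivalences between them are studied for $K[x]/(x^n)$ in \cite{Mo}.

Section 2 contains the preparations. Theorem \ref{introB} is proved in Section 3, and derived categories are treated in Section 4. Section 5 specializes to finite type, and Section 6 contains the examples.

\section{On resolving subcategories and exact structures}

Algebras and modules are finite-dimensional, functors are $K$-linear and $\kdual=\Hom_K(-,K)$. Subcategories are full and closed under isomorphisms, finite direct sums and summands. Exact structures are meant in the sense of Quillen. For an exact structure $\F$ on $\Lamod$ we speak of $\F$-exact sequences, $\F$-monomorphisms and $\F$-epimorphisms. We often use \emph{cancellation}: in an idempotent complete exact category, if $gh$ is a deflation then so is $g$ \cite[Proposition 7.6]{Bu}.

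A subcategory $\X$ is \emph{$\F$-generating} if every module is the target of an $\F$-epimorphism from $\X$; then $\La\in\X$. It is \emph{$\F$-resolving} if it is also closed under $\F$-extensions and under kernels of $\F$-epimorphisms between its objects. It is then an exact category, whose conflations are the $\F$-exact sequences with terms in $\X$. We call $\X$ \emph{finitely resolving} if every module $A$ has an $\F$-exact resolution
\[
0\to X_r\to\cdots\to X_0\to A\to0,\qquad X_i\in\X .
\]
The least $r$ that works for all $A$ is $\rdim_\F\X\in\mathbb N\cup\{\infty\}$. An \emph{injective cogenerator} of $\X$ is an injective object $L$ of $\X$ such that each object has an inflation into $\add(L)$.

\subsection{Relative derived categories}

We write $\Db_\F(\Lamod)$ for the bounded derived category of the exact category $(\Lamod,\F)$. A \emph{quasi-isomorphism} is a chain map with $\F$-exact cone. We use the following standard facts, see \cite[Sections 11 and 12]{Ke} and \cite{HR}.
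\begin{itemize}
\item[(D1)] The modules form a full subcategory of $\Db_\F(\Lamod)$, and the latter is a full subcategory of $\mathsf D^-_\F(\Lamod)$. We have $(C,A[i])=\Ext^i_\F(C,A)$. Modules are closed under extensions and summands, and the triangles whose three terms are modules are those given by $\F$-exact sequences.
\item[(D2)] Let $\X$ be $\F$-resolving. Every right bounded complex is the target of a quasi-isomorphism from a right bounded complex over $\X$. The functor $\Db(\X)\to\Db_\F(\Lamod)$ is fully faithful, and it is an equivalence if $\X$ is finitely resolving.
\end{itemize}

\begin{lem}\label{complexes}
Let $V,W$ be bounded complexes and $N$ a module. Morphisms are taken in $\Db_\F(\Lamod)$.
\begin{itemize}
\item[(1)] Suppose $V$ lies in degrees $\leq r$. Every quasi-isomorphism $U\to V$ with $U$ bounded restricts to a quasi-isomorphism on a subcomplex of $U$ in degrees $\leq r$. Hence $(V,W)=0$ if $W$ lies in degrees $>r$. If $r=0$, then $(V,N)=(H^0V,N)$, and all these morphisms are chain maps.
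\item[(2)] Suppose $\X$ is $\F$-resolving and $W$ is a complex over $\X$ in degrees $\geq0$. If $N$ is a direct summand of $W$, then $N\in\X$.
\item[(3)] Suppose $\X$ is $\F$-generating, $V$ lies in degrees $\leq0$ and $v\colon V\to N$ is a chain map. If $(X,v)$ is bijective and $(X,V[i])=0$ for all $X\in\X$ and $i<0$, then $v$ is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $t>r$ be the top degree of $U$. The last differential $U^{t-1}\oplus V^{t-2}\to U^t\oplus V^{t-1}$ of the cone is an $\F$-epimorphism. Projecting to $U^t$ and cancelling shows that $U^{t-1}\to U^t$ is one too. So we may delete $U^t$, replace $U^{t-1}$ by the kernel, and repeat. The other claims follow by writing morphisms as fractions $V\leftarrow U\to W$ and noting that $H^0U\cong H^0V$.

(2) By (D2), the retraction $W\to N$ is a fraction $bs^{-1}$ in $\mathsf D^-_\F(\Lamod)$, where $s\colon U\to W$ is a quasi-isomorphism and $U$ is a right bounded complex over $\X$. The cone of $s$ is right bounded and $\F$-exact with terms in $\X$. By descending induction all its cycles lie in $\X$. As $W$ lies in degrees $\geq 0$, one of these cycles is $Q=\coker(U^{-1}\to U^0)$. The chain map $b\colon U\to N$ factors through $Q$. Hence so does $1_N$, and $N$ is a summand of $Q$.

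(3) The cone $C$ of $v$ lies in degrees $\leq0$ and has $C^0=N$. The long exact sequence shows that for all $X\in\X$
\[
(X,C^0)\to(X,C)\text{ is zero,}\quad\text{and}\quad(X,C[i])=0\text{ for }i<0. \tag{$*$}
\]
We show, by induction on the length, that a bounded complex $C$ in degrees $\leq 0$ with $(*)$ is isomorphic to zero. Choose an $\F$-epimorphism $q\colon X\to C^0$ with $X\in\X$. By $(*)$ the chain map $X\to C$ becomes null-homotopic after composition with a quasi-isomorphism $s\colon U\to X$. By (1) we may take $U$ in degrees $\leq0$. Then $s^0$ is an $\F$-epimorphism and $qs^0$ factors through $d\colon C^{-1}\to C^0$. So $d$ is an $\F$-epimorphism. Hence $C\cong C'[1]$, where $C'$ is the shorter complex $\cdots\to C^{-2}\to\ker d$ with $\ker d$ in degree $0$. We have $(X,C'[i])=0$ for all $i\leq0$, so $C'$ satisfies $(*)$.
\end{proof}

The next lemma is the approximation theorem of Auslander and Buchweitz \cite{AB}. We recall the proof to make clear that it needs no projectives.

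\begin{lem}\label{AB}
Let $\X$ be finitely $\F$-resolving, and assume that $\X$ has enough injectives, forming the subcategory $\mathcal L$. Then $\Ext^{>0}_\F(\X,\mathcal L)=0$. Every module $A$ admits an $\F$-exact sequence $0\to N\to X\to A\to0$ in which $X\in\X$ and $N$ has a finite $\F$-exact resolution by $\mathcal L$. In particular $X\to A$ is a right $\X$-approximation.
\end{lem}

\begin{proof}
The vanishing follows from (D2). For $A\in\X$ take $N=0$. Otherwise take an $\F$-exact sequence $0\to A'\to X_0\to A\to0$ with $X_0\in\X$ such that $A'$ has a shorter resolution. By induction there is a sequence $0\to N'\to X'\to A'\to0$ of the required kind. Choose a conflation $X'\to L\to X''$ with $L\in\mathcal L$ and put $N=L/N'$. Then $0\to A'\to N\to X''\to0$ is $\F$-exact. The pushout $X$ of $A'\to X_0$ and $A'\to N$ is an $\F$-extension of $X''$ by $X_0$, and it gives the sequence for $A$. The last claim holds because $\Ext^1_\F(\X,N)=0$.
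\end{proof}

\subsection{The exact structure determined by a resolving subcategory}

Let $\Y\subseteq\Gamod$ be a subcategory containing $\Ga$. Let $\E$ be an exact structure on $\Y$ whose conflations are short exact sequences of modules. We call a homomorphism $g\colon B\to C$ of $\Ga$-modules an \emph{$\E$-cover} if for every $f\colon Y\to C$ with $Y\in\Y$ there is an $\E$-deflation $d\colon Y'\to Y$ such that $fd$ factors through $g$.

\begin{pro}\label{extend}
There is an exact structure on $\Gamod$ for which $\Y$ is resolving with induced structure $\E$ if and only if every module is the target of an $\E$-cover from $\Y$. This structure is unique: its epimorphisms are the $\E$-covers.
\end{pro}

\begin{proof}
Suppose $\F$ is such a structure. Let $g\colon B\to C$ be an $\F$-epimorphism and $f\colon Y\to C$ a map with $Y\in\Y$. Choose an $\F$-epimorphism $Y'\to B\times_CY$ with $Y'\in\Y$. The composite $Y'\to Y$ is an $\E$-deflation, so $g$ is a cover. Conversely, let $g$ be a cover and take for $f$ an $\F$-epimorphism. Then $fd$ is an $\F$-epimorphism which factors through $g$, and so $g$ is one. This proves uniqueness and necessity.

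For sufficiency we first check that the covers define an exact structure. They are surjective, because deflations onto $\Ga$ split. Split epimorphisms are covers. It is immediate from the definition that covers are stable under composition and pullback, and that $g$ is a cover if $gh$ is. The last property gives stability of the corresponding short exact sequences under pushout. It remains to compose monomorphisms. Let $A\subseteq B\subseteq E$ be modules such that $B\to B/A$ and $E\to E/B$ are covers, and let $f\colon Y\to E/A$. After composing with a deflation, we can subtract from $f$ a map that lifts to $E$ so that the difference has image in $B/A$. After a second deflation the difference lifts to $B$. So $E\to E/A$ is a cover. Let $\F$ be the resulting exact structure.

Every $\E$-deflation is a cover, by pullback in $\Y$. Conversely, if $g\colon B\to C$ is a cover with $B,C\in\Y$, then some $\E$-deflation onto $C$ factors through $g$. So $g$ is an $\E$-deflation, and $\ker g\in\Y$.

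Finally let $0\to A\to B\to C\to0$ be $\F$-exact with $A,C\in\Y$. There is an $\E$-conflation $Y''\to Y'\to C$ whose deflation factors through $B$. The given sequence is its pushout along a map $Y''\to A$. The pushout formed in $(\Y,\E)$ represents the same class in $\Ext^1_\Ga(C,A)$, so $B\in\Y$. Thus $\Y$ is resolving with induced structure $\E$ as soon as it is generating, and this is our assumption.
\end{proof}

\section{The 4-tuple assignment for arbitrary exact structures}

Fix $M\in\Lamod$ and $\Ga=\End_\La(M)$. We write $(-)^*$ for both $\Hom_\La(-,M)$ and $\Hom_\Ga(-,M)$, and call the modules in $\cogen^1(M)$ \emph{reflexive}. The two functors are adjoint on the right. Hence $X^*$ is reflexive if $X$ is, and
\begin{equation}\label{ff}
\Hom_\La(C,X)\xrightarrow{\ \cong\ }\Hom_\Ga(X^*,C^*)\qquad\text{for }C\in\Lamod,\ X\in\cogen^1(M),
\end{equation}
see \cite[Lemmas 2.4 and 2.9]{MS}.

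\begin{dfn}\label{local}
Let $\X$ be $\F$-resolving. A map $u\colon C\to X^C$ with $X^C\in\X$ is a \emph{local left $\X$-approximation} if for every $h\colon C\to X$ with $X\in\X$ there is an inflation $i\colon X\to X'$ of $\X$ such that $ih$ factors through $u$. We call $\X$ \emph{locally covariantly finite} if every module $C$ has such an approximation.
\end{dfn}

Left $\X$-approximations are examples. So are left $\add(L)$-approximations, if $L$ is an injective cogenerator of $\X$.

\begin{dfn}
Let $\F$ be an exact structure on $\Lamod$. We call $[\La,M,\X,\F]$ a \emph{resolving $4$-tuple} if
\begin{itemize}
\item[(R1)] $\X$ is $\F$-resolving,
\item[(R2)] $M\in\X\subseteq\cogen^1(M)$ and $\Ext^1_\F(\X,M)=0$,
\item[(R3)] $\X$ is locally covariantly finite.
\end{itemize}
\end{dfn}

Since $\La\in\X$, the module $M$ is then faithfully balanced. The following lemma lets us pass from $\Ga$-modules of the form $C^*$ to all $\Ga$-modules.

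\begin{lem}\label{fg}
For every $\Ga$-module $Z$ there are a $\La$-module $C$ and a map $\phi\colon C^*\to Z$ such that every map $A^*\to Z$ with $A\in\Lamod$ equals $\phi h^*$ for some $h\colon C\to A$.
\end{lem}

\begin{proof}
By Yoneda's lemma we must show that the covariant functor $T_Z\colon A\mapsto\Hom_\Ga(A^*,Z)$ on $\Lamod$ is finitely generated. We have $T_{\kdual\Ga}=\kdual(-,M)$. Let $\nu$ be the Nakayama functor, and choose an injective copresentation $0\to M\to\nu P_0\to\nu P_1$ with $P_i$ projective. It gives an exact sequence
\[
(P_1,-)\to(P_0,-)\to\kdual(-,M)\to0 ,
\]
so $T_{\kdual\Ga}$ is finitely presented. Write $Z$ as the kernel of a map $(\kdual\Ga)^a\to(\kdual\Ga)^b$. Then $T_Z$ is the kernel of a morphism between finitely presented functors. Since $\Lamod$ has cokernels, $T_Z$ is finitely presented \cite{Au}.
\end{proof}

By a \emph{duality of exact categories} we mean a contravariant equivalence which preserves and reflects conflations.

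\begin{thm}\label{main}
Assume {\rm(R1)} and {\rm(R2)}, and let $\tX$ be the essential image of $\X$ under $(-)^*$. The following are equivalent.
\begin{itemize}
\item[(1)] Condition {\rm(R3)} holds.
\item[(2)] There is an exact structure $\tF$ on $\Gamod$ such that $\tX$ is $\tF$-resolving and $(-)^*\colon\X\to\tX$ is a duality of exact categories.
\end{itemize}
In this case $\tF$ is unique. The assignment $[\La,M,\X,\F]\mapsto[\Ga,{}_\Ga M,\tX,\tF]$ is an involution on the resolving $4$-tuples.
\end{thm}

\begin{proof}
By \eqref{ff}, $(-)^*\colon\X\to\tX$ is a duality of additive categories. So $\tX$ is closed under summands, and it contains $\Ga=M^*$. Transport the exact structure of $\X$ to an exact structure $\E$ on $\tX$. Its deflations are the duals of the inflations of $\X$. Its conflations are short exact sequences of modules, because $\Ext^1_\F(\X,M)=0$. By Proposition \ref{extend}, $\tF$ is unique if it exists, and (2) says that every $\Ga$-module has an $\E$-cover from $\tX$.

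(1)$\Rightarrow$(2). Given $Z$, take $\phi\colon C^*\to Z$ as in Lemma \ref{fg} and a local left approximation $u\colon C\to X^C$. Let $f\colon X^*\to Z$ with $X\in\X$, and write $f=\phi h^*$. There are an inflation $i\colon X\to X'$ and a map $v\colon X^C\to X'$ with $ih=vu$. Then $fi^*=\phi u^*v^*$. So $\phi u^*\colon(X^C)^*\to Z$ is a cover.

(2)$\Rightarrow$(1). Given $C$, choose a cover $X_0^*\to C^*$ with $X_0\in\X$. By \eqref{ff} it is $u^*$ for a map $u\colon C\to X_0$. For $h\colon C\to X$ with $X\in\X$ there are an inflation $i\colon X\to X'$ and a map $v\colon X_0\to X'$ with $h^*i^*=u^*v^*$. By \eqref{ff} again, $ih=vu$. So $u$ is a local left approximation.

Now assume (1) and (2). As $\La$ is reflexive, $\End_\Ga(M)=\La$. The objects of $\tX$ are reflexive. The module ${}_\Ga M=\La^*$ lies in $\tX$, and it is injective there because $\La$ is projective in $\X$. So $[\Ga,{}_\Ga M,\tX,\tF]$ satisfies (R1) and (R2). The functor $(-)^*\colon\tX\to\X$ is the inverse duality, so the new tuple satisfies (2) with the structure $\F$. It therefore satisfies (R3), and by uniqueness its image is $[\La,M,\X,\F]$.
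\end{proof}

\begin{thm}\label{morita}
Let $\La$ and $\Ga$ be any algebras, with exact structures $\F$ and $\F'$ on their module categories. Let $\Phi\colon\X\to\Y$ be a duality of exact categories between an $\F$-resolving and an $\F'$-resolving subcategory, and put $M=\Phi^{-1}\Ga$. Then $\Ga\cong\End_\La(M)$ and $\Phi\cong(-,M)$ on $\X$. Moreover $[\La,M,\X,\F]$ is a resolving $4$-tuple with image $[\Ga,\Phi\La,\Y,\F']$.
\end{thm}

\begin{proof}
We have $\End_\La(M)\cong\End_\Ga(\Ga)^{\op}=\Ga$, and natural isomorphisms of $\Ga$-modules $\Phi X\cong\Hom_\Ga(\Ga,\Phi X)\cong X^*$. In particular $(-)^*$ is fully faithful on $\X$. So the evaluation map
\[
X=\Hom_\La(\La,X)\to\Hom_\Ga(X^*,\La^*)=X^{**}
\]
is bijective for $X\in\X$. Since $\Ga$ is projective in $\Y$, the module $M$ is injective in $\X$. This proves (R2). Condition (2) of Theorem \ref{main} holds with $\F'$, which gives (R3) and $\tF=\F'$.
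\end{proof}

\begin{pro}\label{dictionary}
For a resolving $4$-tuple, the $\tF$-projective modules are the duals of the injective objects of $\X$. The structure $\tF$ has enough projectives if and only if $\X$ has enough injectives. It is of finite type if and only if $\X$ has an injective cogenerator $L$, and then $\tF=\F_{L^*}$.
\end{pro}

\begin{proof}
An $\tF$-projective module is a summand of an object of $\tX$, so it is a projective object of $\tX$. Conversely, maps from a projective object of $\tX$ lift along covers, since deflations onto it split. As $\tX$ is resolving, it has enough projectives if and only if $\tF$ has. In that case, by cancellation, the $\tF$-epimorphisms are the maps along which all maps from $\tF$-projectives lift. Now apply the duality.
\end{proof}

\section{Derived dualities}

\subsection{The resolution dimension}

\begin{thm}\label{dim}
For every resolving $4$-tuple,
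\[
\rdim_{\tF}\tX\leq\rdim_\F\X+2\quad\text{and}\quad\rdim_\F\X\leq\rdim_{\tF}\tX+2 .
\]
\end{thm}

\begin{proof}
By symmetry it suffices to prove the first inequality, for $n=\rdim_\F\X<\infty$. By (D2) we have a contravariant triangle functor
\[
\Phi\colon\Db_\F(\Lamod)\simeq\Db(\X)\to\Db(\tX)\to\Db_{\tF}(\Gamod),
\]
which applies $(-)^*$ termwise to complexes over $\X$. Let $Z$ be a $\Ga$-module and choose an $\tF$-exact resolution
\[
\cdots\to Y_2\xrightarrow{d_2}Y_1\xrightarrow{d_1}Y_0\to Z\to0,\qquad Y_i\in\tX .
\]
Write $Y_i=(X^i)^*$ and $d_{i+1}=(\partial^i)^*$ with $\partial^i\colon X^i\to X^{i+1}$ in $\X$. Put $m=n+2$, and factor $d_m$ through its image as $Y_m\xrightarrow{p}\Omega\xrightarrow{j}Y_{m-1}$. We must show that $\Omega\in\tX$.

Let $N=\ker\partial^m$ and factor $\partial^{m-1}$ as $X^{m-1}\xrightarrow{\pi}N\xrightarrow{\iota}X^m$. The module $N$ has an $\X$-resolution of length at most $n$. So $W=\Phi N$ is represented by a complex over $\tX$ in degrees $0,\dots,n$. We have maps $\Phi\iota\colon Y_m\to W$ and $\Phi\pi\colon W\to Y_{m-1}$ with composite $d_m$. We show that $\Omega$ is a summand of $W$.

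First, $\Phi\iota\circ d_{m+1}=\Phi(\partial^m\iota)=0$. Consider the $\tF$-exact sequence $0\to\Omega''\to Y_{m+1}\to\ker p\to0$. By Lemma \ref{complexes} (1) we have $(\Omega''[1],W)=0$, so $(\ker p,W)\to(Y_{m+1},W)$ is injective. Thus $\Phi\iota$ vanishes on $\ker p$, and $\Phi\iota=\alpha p$ for some $\alpha\colon\Omega\to W$.

Second, let $S$ be the complex $X^0\to\cdots\to X^{m-1}$ with $X^{m-1}$ in degree $0$. Then $\pi$ is a composite of chain maps $X^{m-1}\xrightarrow{e}S\xrightarrow{\bar\pi}N$. The complex $\Phi S$ is $Y_{m-1}\to\cdots\to Y_0$, in degrees $0,\dots,m-1$. So the resolution of $Z$ gives a triangle
\[
\Omega\xrightarrow{k}\Phi S\to Z[1-m]\to\Omega[1],\qquad\Phi e\circ k=j .
\]
The complex $Z[1-m]$ lies in degree $n+1$, so $(W,Z[1-m])=0$ by Lemma \ref{complexes} (1). Hence $\Phi\bar\pi=k\beta$ for some $\beta\colon W\to\Omega$. Now
\[
j\beta\alpha p=\Phi e\circ\Phi\bar\pi\circ\Phi\iota=\Phi\pi\circ\Phi\iota=jp .
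\]
Here $\beta\alpha$ is a module homomorphism, $j$ is injective and $p$ is surjective. So $\beta\alpha=1_\Omega$, and Lemma \ref{complexes} (2) gives $\Omega\in\tX$.
\end{proof}

In an important case (R3) is a familiar condition.

\begin{cor}\label{genuine}
Assume {\rm(R1)} and {\rm(R2)}. If $\F$ has enough projectives and $\rdim_\F\X<\infty$, then {\rm(R3)} holds if and only if $\X$ is covariantly finite.
\end{cor}

\begin{proof}
One implication is clear. Assume (R3). Then $\tX$ is finitely resolving by Theorem \ref{dim}, and it has enough injectives because $\X$ has enough projectives. By Lemma \ref{AB}, each $C^*$ has a right $\tX$-approximation. By \eqref{ff} this is the dual of a left $\X$-approximation of $C$.
\end{proof}

\subsection{Derived dualities which send enough modules to modules}

For a triangle duality $\Phi\colon\Db_\F(\Lamod)\to\Db_{\F'}(\Gamod)$, let $\X_\Phi$ consist of the $\La$-modules $X$ for which $\Phi X$ is isomorphic to a module. Define $\Y_\Phi\subseteq\Gamod$ in the same way using $\Phi^{-1}$.

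\begin{thm}\label{derived}
\begin{itemize}
\item[(1)] Let $[\La,M,\X,\F]$ be a resolving $4$-tuple with $\X$ and $\tX$ finitely resolving; this holds if $\rdim_\F\X<\infty$. Then $(-,M)$ induces a triangle duality $\Phi\colon\Db_\F(\Lamod)\to\Db_{\tF}(\Gamod)$ with $\X_\Phi=\X$ and $\Y_\Phi=\tX$.
\item[(2)] Let $\Phi\colon\Db_\F(\Lamod)\to\Db_{\F'}(\Gamod)$ be any triangle duality for which $\X_\Phi$ and $\Y_\Phi$ are generating. Then both are finitely resolving. With $M=\Phi^{-1}\Ga$, the tuple $[\La,M,\X_\Phi,\F]$ is a resolving $4$-tuple with image $[\Ga,\Phi\La,\Y_\Phi,\F']$, and $\Phi\cong(-,M)$ on $\X_\Phi$.
\end{itemize}
\end{thm}

\begin{proof}
(1) The duality exists by Theorem \ref{main} and (D2), and the sufficient condition is Theorem \ref{dim}. Clearly $\X\subseteq\X_\Phi$. For any module $A$, the object $\Phi A$ is represented by a complex over $\tX$ in degrees $\geq0$. If it is a module, it lies in $\tX$ by Lemma \ref{complexes} (2), and then $A\in\X$. The claim for $\Y_\Phi$ is symmetric.

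(2) Write $\X=\X_\Phi$ and $\Y=\Y_\Phi$, so that $\Phi$ restricts to a duality $\X\to\Y$. We claim:

\emph{If $A$ is a module and $\Phi A$ is isomorphic to a complex $V$ in degrees $\leq0$, then $A\in\X$.}

Choose an exact sequence $X_1\to X_0\to A\to0$ with $X_i\in\X$, and let $N$ be the kernel of the module homomorphism $\Phi X_0\to\Phi X_1$. By Lemma \ref{complexes} (1), the map $V\to\Phi X_0$ factors through a chain map $v\colon V\to N$. Let $Y=\Phi X$ with $X\in\X$. The exact sequence $0\to(A,X)\to(X_0,X)\to(X_1,X)$ is identified by $\Phi$ with
\[
0\to(Y,V)\to(Y,\Phi X_0)\to(Y,\Phi X_1).
\]
So $(Y,v)$ is bijective. Also $(Y,V[i])\cong(A,X[i])=0$ for $i<0$. By Lemma \ref{complexes} (3), $V\cong N$, which proves the claim.

By (D1), $\X$ is closed under summands and $\F$-extensions. Consider an $\F$-exact sequence $0\to A'\to X\to A\to0$ with $X\in\X$. Then $\Phi A'$ is the cone of $\Phi A\to\Phi X$. If $\Phi A$ is represented in degrees $\leq r$ with $r\geq0$, then by Lemma \ref{complexes} (1) this cone is represented in degrees $\leq\max(r-1,0)$. For $A\in\X$ the claim gives $A'\in\X$, so $\X$ is resolving. For arbitrary $A$, iteration and the claim show that a sufficiently high syzygy of $A$ lies in $\X$. So $\X$ is finitely resolving, and by symmetry so is $\Y$. By (D1), $\Phi\colon\X\to\Y$ is a duality of exact categories. Now apply Theorem \ref{morita}.
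\end{proof}

\section{Relative cotilting theory}

Let $\F=\F_G$ for a generator $G$. Its projectives are $\add(G)$ and its injectives are $\add(H)$, where $H=\tau G\oplus\kdual\La$. There are enough of both, and $\F$ is also the structure $\F^H$ of sequences on which $(-,H)$ is exact \cite{AS1}. A module $L$ is \emph{$\F$-cotilting} if $\Ext^{>0}_\F(L,L)=0$, $\id_\F L<\infty$, and $H$ has a finite $\F$-exact resolution by $\add(L)$. The definition of \emph{$\F$-tilting} is dual. We put ${}^\perp L=\{X\mid\Ext^{>0}_\F(X,L)=0\}$. The following lemma is essentially contained in \cite{AS2}.

\begin{lem}\label{perp}
\begin{itemize}
\item[(1)] If $L$ is $\F$-cotilting, then ${}^\perp L$ is $\F$-resolving with injective cogenerator $L$, and $\rdim_\F{}^\perp L=\id_\F L$.
\item[(2)] If $\X$ is finitely $\F$-resolving with injective cogenerator $L$, then $L$ is $\F$-cotilting and $\X={}^\perp L$.
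\end{itemize}
\end{lem}

\begin{proof}
(1) That $L$ is an injective cogenerator of ${}^\perp L$ is \cite[Theorem 3.2]{AS2}; see also \cite[Theorem 8.2]{MS}. The rest follows by dimension shifting.

(2) By Lemma \ref{AB} we have $\X\subseteq{}^\perp L$. Consider the sequence $0\to N\to X\to A\to0$ of that lemma. If $A\in{}^\perp L$, it splits, so $A\in\X$. If $A=H$, then $\Ext^1_\F(\X,X)=0$, so $X\in\add(L)$ and $H$ has a finite resolution by $\add(L)$.

It remains to bound $\id_\F L$. For each module $A$ we have $\Ext^i_\F(A,L)=0$ for $i\gg0$. Put $\Delta=\End_\La(G)^{\op}$. The functor $(G,-)$ takes $\F$-projective resolutions to projective resolutions, so $\Ext^i_\F(A,L)\cong\Ext^i_\Delta((G,A),(G,L))$. The second syzygy of $\Delta/\rad\Delta$ has the form $(G,A)$. Hence $(G,L)$ has finite injective dimension over $\Delta$, and this bounds $\id_\F L$.
\end{proof}

Recall that $\gen_1(M)$ consists of the modules $X$ with $\kdual X\in\cogen^1(\kdual M)$.

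\begin{thm}\label{cotilt}
\begin{itemize}
\item[(1)] The $4$-tuple assignment is an involution on the tuples $[\La,M,L,G]$ in which $G$ is a generator, $L$ is $\F_G$-cotilting and $M$ is a dualizing summand of $L$. The functor $(-,M)$ gives a duality of exact categories ${}^\perp L\to{}^\perp\tL$ and a triangle duality $\Db_{\F_G}(\Lamod)\to\Db_{\F_{\tG}}(\Gamod)$. Moreover $|\id_{\F_G}L-\id_{\F_{\tG}}\tL|\leq2$.
\item[(2)] It is also an involution on the tuples in which $G$ is a generator, $L$ is $\F_G$-tilting and $M$ is a dualizing summand of $L$. Here $\pd_{\F_G}L=\pd_{\F_{\tG}}\tL$.
\item[(3)] The dual assignment
\[
[\La,M,R,H]\mapsto[\Ga,\ {}_\Ga M,\ \widetilde R=\kdual(M,H),\ \widetilde H=\kdual(M,R)]
\]
is an involution on the tuples in which $H$ is a cogenerator, $R$ is $\F^H$-cotilting, $M\in\add(R)$ and $R\in\gen_1(M)$. Here $\id_{\F^H}R=\id_{\F^{\widetilde H}}\widetilde R$.
\end{itemize}
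\end{thm}

\begin{proof}
(1) Put $\F=\F_G$ and $\X={}^\perp L$. By Lemma \ref{perp} (1), conditions (R1) and (R3) hold, and $\Ext^1_\F(\X,M)=0$. Each $X\in\X$ has an exact sequence $0\to X\to L^0\to L^1$ with $L^i\in\add(L)$, spliced from two conflations of $\X$. So $(L^1)^*\to(L^0)^*\to X^*\to0$ is exact. Dualizing again and using that the $L^i$ are reflexive, we see that $X$ is reflexive. Thus $[\La,M,\X,\F]$ is a resolving $4$-tuple, and $G\in\X$ is reflexive.

By Proposition \ref{dictionary}, $\tF=\F_{\tG}$, where $\tG=L^*$ is a generator since $\Ga=M^*\in\add(L^*)$. By Theorem \ref{dim}, $\rdim_{\tF}\tX$ is finite. As $G$ is a projective generator of $\X$, the module $\tL=G^*$ is an injective cogenerator of $\tX$. By Lemma \ref{perp} (2), $\tL$ is $\tF$-cotilting and $\tX={}^\perp\tL$. It is reflexive and ${}_\Ga M=\La^*\in\add(\tL)$, so ${}_\Ga M$ is a dualizing summand of $\tL$. A second application of the assignment gives $[\La,M,L^{**},G^{**}]=[\La,M,L,G]$. The remaining claims follow from Theorems \ref{dim} and \ref{derived}.

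(2) Let $n=\pd_\F L$. There are $\F$-exact sequences
\[
0\to G_n\to\cdots\to G_0\to L\to0,\qquad0\to G\to L^0\to\cdots\to L^n\to0
\]
with $G_i\in\add(G)$ and $L^i\in\add(L)$. (A longer coresolution of $G$ can be shortened, because its last map splits by dimension shifting.) All terms lie in ${}^\perp L$, so $(-,L)$ and $(-,M)$ are exact on both sequences. As in (1), $G$ is reflexive. We obtain exact sequences
\[
0\to\tG\to G_0^*\to\cdots\to G_n^*\to0,\qquad0\to(L^n)^*\to\cdots\to(L^0)^*\to\tL\to0 .
\]
By \eqref{ff}, applying $(\tG,-)$ to them is the same as applying $(-,L)$ to the original sequences. So they are $\F_{\tG}$-exact, and the second is an $\F_{\tG}$-projective resolution of $\tL$. Applying $(-,\tL)$ to it is the same as applying $(G,-)$ to the coresolution of $G$. So $\Ext^{>0}_{\F_{\tG}}(\tL,\tL)=0$. Hence $\tL$ is $\F_{\tG}$-tilting of projective dimension at most $n$. The assignment is involutive as in (1), and this forces equality of the dimensions.

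(3) Apply (2) to $[\La^{\op},\kdual M,\kdual R,\kdual H]$ and dualize.
\end{proof}

\begin{thm}\label{cotiltconv}
Let $G\in\Lamod$ and $G'\in\Gamod$ be generators, and let $\Phi\colon\Db_{\F_G}(\Lamod)\to\Db_{\F_{G'}}(\Gamod)$ be a triangle duality such that $\Phi G$ and $L=\Phi^{-1}G'$ are modules. Put $M=\Phi^{-1}\Ga$. Then $[\La,M,L,G]$ is a tuple as in Theorem \ref{cotilt} {\rm(1)}, its image is $[\Ga,\Phi\La,\Phi G,G']$, and $\Phi\cong(-,M)$ on ${}^\perp L$.
\end{thm}

\begin{proof}
The categories $\X_\Phi$ and $\Y_\Phi$ contain $G$ and $G'$ respectively, so Theorem \ref{derived} (2) applies. Since $G'$ is a projective generator of $\Y_\Phi$, the module $L$ is an injective cogenerator of $\X_\Phi$. By Lemma \ref{perp} (2), $L$ is $\F_G$-cotilting and $\X_\Phi={}^\perp L$. Finally $M\in\add(L)$ because $\Ga\in\add(G')$, and $L$ is reflexive by (R2).
\end{proof}

\begin{rem}\label{optimal}
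Two applications of the assignment replace $L$ by $L^{**}$, and $L\cong L^{**}$ forces $L\in\cogen^1(M)$ by \cite[Lemma 2.5]{MS}. Given this, $\tG$ is a generator if and only if $M\in\add(L)$. So neither half of the hypothesis on $M$ in Theorem \ref{cotilt} (1) can be weakened.

The tuples of Theorem \ref{MS} form a proper subset of ours. Indeed, an $\F$-monomorphism from an $\F$-injective module splits. So for $L=H$ an $\F$-dualizing summand satisfies $\add(M)=\add(H)$, whereas every cogenerator in $\add(H)$ is a dualizing summand.
\end{rem}

\section{Examples and applications}

\subsection{The range of the dimensions}

\begin{pro}\label{range}
A pair $(n,\widetilde n)$ of non-negative integers equals $(\rdim_\F\X,\rdim_{\tF}\tX)$ for some resolving $4$-tuple if and only if $|n-\widetilde n|\leq2$ and $\{n,\widetilde n\}\neq\{0,1\}$. All these pairs occur for structures of finite type.
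\end{pro}

\begin{proof}
The inequality is Theorem \ref{dim}. Suppose that $n=0$ and $\widetilde n\leq1$, so that all $\La$-modules are reflexive. Each $\Ga$-module $Z$ has a resolution $0\to X_1^*\xrightarrow{g^*}X_0^*\to Z\to0$ with $g\colon X_0\to X_1$. As $(\coker g)^*=0$, the map $g$ is surjective. So $Z$ embeds in the reflexive module $(\ker g)^*$, and the evaluation map $Z\to Z^{**}$ is injective. Let $Q$ be its cokernel. Since $Z^*$ is reflexive, the dual map $Z^{***}\to Z^*$ is bijective, and $Q^*=0$. But $Q$ also embeds in $Q^{**}$, so $Q=0$. Hence $Z\in\tX$ and $\widetilde n=0$. This excludes $(0,1)$, and by symmetry $(1,0)$.

For existence we use tuples $[\La,G,\add(G),\F_G]$. Here $n=\gldim_{\F_G}\La$ and $\widetilde n=\gldim\End_\La(G)$. Taking $G=\La$ of global dimension $k$ gives $(k,k)$.

Next let $\La=K(1\to\cdots\to k+2)/\rad^2$ and $G=\La\oplus S_1$. The indecomposable modules outside $\add(G)$ are $S_2,\dots,S_{k+1}$, and their minimal projective resolutions are $\F_G$-exact. So $n=k$. The algebra $\End_\La(G)$ is the radical square zero algebra of a linear quiver with $k+3$ vertices, so $\widetilde n=k+2$.

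Products of algebras give componentwise maxima. So $(k,k)$ and $(k-1,k+1)$ yield $(k,k+1)$ for $k\geq1$. The involution gives the remaining pairs.
\end{proof}

From now on $K$ is algebraically closed.

\subsection{Finite type is not preserved}

\begin{exa}\label{kronecker}
Let $\La$ be the Kronecker algebra, $G=\La\oplus\kdual\La$, $\F=\F_G$ and $M=\kdual\La$. Then $\Ga=\La^{\op}$ and $(-)^*=\kdual$. For $S\subseteq\mathbb P^1(K)$, let $\mathcal F_S$ be the torsion-free class whose indecomposables are the preprojective modules and the modules in the tubes indexed by $S$. Put $\X_S=\add(\mathcal F_S\cup\{\kdual\La\})$. We claim that $[\La,M,\X_S,\F]$ is a resolving $4$-tuple.

The trace $I_A$ of $\kdual\La$ in a module $A$ is an injective summand, and $A\in\X_S$ if and only if $A/I_A\in\mathcal F_S$. If $0\to A\to B\to C\to0$ is $\F$-exact, then $I_B\to I_C$ is a split epimorphism, so its kernel is $I_A$. Hence $0\to A/I_A\to B/I_B\to C/I_C\to0$ is exact. Together with $G\in\X_S$ this gives (R1). Condition (R2) is clear. The largest quotient of $A$ in $\mathcal F_S$ and the injective envelope of $A$ together give a left $\X_S$-approximation, so (R3) holds.

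The projective resolution of a module without injective summands is $\F$-exact, so $\gldim_\F\La\leq1$. By Theorem \ref{derived} we obtain exact structures $\tF_S$ on $\La^{\op}\text{-}\mathrm{mod}$ whose bounded derived categories are all dual to $\Db_\F(\Lamod)\simeq\mathsf K^b(\add G)$.

These structures are pairwise distinct. Indeed, let $R_\lambda$ be the simple regular module in the tube $\lambda$. If $\lambda\in S$, its minimal projective resolution is a conflation of $\X_S$, so the dual sequence is $\tF_S$-exact. If $\lambda\notin S$, the dual sequence is not $\tF_S$-exact, since $\kdual\X_S$ is resolving and does not contain $\kdual R_\lambda$.

The almost split sequence starting in an indecomposable module of $\mathcal F_S$ is a conflation of $\X_S$. So by Proposition \ref{dictionary} only the projective modules are $\tF_S$-projective. It follows that all almost split sequences are $\tF_S$-exact, so only the injective modules are $\tF_S$-injective. But $\tF_S\neq\Ext^1$, because the injective coresolution of $\La$ has its terms in $\X_S$ and is not $\F$-exact. Hence $\tF_S$ has neither enough projectives nor enough injectives. See \cite{Sa3} for a study of the exact structures on Kronecker modules.
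\end{exa}

\subsection{The hypotheses are needed}

\begin{exa}\label{fail}
Condition (R3) does not follow from (R1) and (R2), even if $\F=\Ext^1_\La$ and $\gldim\La<\infty$. Let $\La$ have vertices $0,\dots,4$, arrows $x,y\colon i\to i+1$ and relations $x^2=y^2=xy+yx=0$. Its modules are the graded modules over the exterior algebra on $x,y$ which lie in degrees $0,\dots,4$. The module $M=P_0\oplus P_1\oplus P_2$ is projective-injective. Any indecomposable module outside $\add(M)$ is killed by $xy$, so it is a Kronecker module on two adjacent vertices.

Let $h^i(X)$ be the cohomology in degree $i$ of $X\otimes_KK(t)$ with differential $x+ty$, and put
\[
\X=\{X\in\cogen^1(M)\mid h^i(X)=0\text{ for }i\leq3\}.
\]
As $M$ is the injective envelope of $S_2\oplus S_3\oplus S_4$, we have $X\in\cogen^1(M)$ if and only if $(S_j,X)=0=\Ext^1(S_j,X)$ for $j=0,1$. The long exact sequences show that $\X$ is closed under extensions and kernels of epimorphisms.

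Now $\rad P_0$ is generated in degree $1$, and $\rad P_1$ is a preinjective Kronecker module on the vertices $2,3$, generated in degree $2$. So neither has a nonzero map to $P_3$, to $P_4$, or to a regular Kronecker module on the vertices $2,3$. It follows that all these modules lie in $\X$. In particular $\La\in\X$, so (R1) and (R2) hold.

Suppose that $S_3\to X$ is a left $\X$-approximation. We may assume that every indecomposable summand of $X$ has $S_3$ in its socle. Such a summand is $P_1$ or a Kronecker module on the vertices $2,3$, and in the second case it is regular because $h^2=h^3=0$. Choose a simple regular module $R$ on the vertices $2,3$ whose tube contains no summand of $X$. Then $(X,R)=0$ but $(S_3,R)\neq0$, a contradiction. By Corollary \ref{genuine}, (R3) fails.
\end{exa}

\begin{exa}\label{unbounded}
In Theorem \ref{derived} (1) it is not enough to assume that $\X$ is finitely resolving. Let $\La$ be the Kronecker algebra, with indecomposable preprojective modules $P_0,P_1,P_2,\dots$ and almost split sequences $0\to P_j\to P_{j+1}^2\to P_{j+2}\to0$. Let $\X$ consist of the modules with no summand $P_{2i}$ for $i\geq1$. The almost split maps are right and left $\X$-approximations of these $P_{2i}$, so $\X$ is functorially finite.

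Let $\F$ consist of the sequences on which $(X,-)$ is exact for all $X\in\X$. Then $[\La,\kdual\La,\X,\F]$ is a resolving $4$-tuple, and $\X$ and $\tX=\kdual\X$ are the categories of relative projectives. The $\F$-syzygy of $P_{2i}$ is $P_{2i-2}$, so $\X$ is finitely resolving. The $\tF$-syzygy of $\kdual P_{2i}$ is $\kdual P_{2i+2}$, so $\tX$ is not.
\end{exa}

\end{document}
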